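\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bN}{\mathbf N}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV},\hat w}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}

\title{A short proof of change-point consistency\\
for the total-variation estimator of an intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weighted total-variation estimator of a piecewise constant
intensity introduced by Alaya, Ga\"iffas and Guilloux, and give a short proof
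of their theorem on change-point consistency. We perturb the estimator along
one Haar vector per change-point and apply Chebyshev's inequality. The proof
needs no case analysis, no exponential inequality and no bound on the
estimation error. It also shows that the number of change-points is not
underestimated, with probability tending to one. The same perturbation gives
their fast oracle inequality with smaller constants.
\end{abstract}

\section{Introduction}

A counting process records the times at which events occur, and its intensity
gives their local rate. In applications such as the mapping of sequencing reads
along a genome, this rate is modelled by a step function
\begin{equation}\label{eq:model}
  \lambda_0(t)=\sum_{\ell=1}^{L_0}\beta_{0,\ell}\,
  \mathbf 1_{(\tau_{0,\ell-1},\tau_{0,\ell}]}(t),
  \qquad 0=\tau_{0,0}<\dots<\tau_{0,L_0}=1,
\end{equation}
and one wants to locate the change-points $\tau_{0,1},\dots,\tau_{0,L_0-1}$.
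Alaya, Ga\"iffas and Guilloux~\cite{AGG} do this by least squares with a
weighted total-variation penalty. Their Theorem~3, which we take as their main
result, states that the estimated change-points are consistent when their number
is correct. Their Theorem~4 is a one-sided version for the case where there are
too many. The proofs fill two sections and an appendix, and run through the
possible relative positions of the true and estimated change-points.

In this paper we prove both theorems in about a page. Fix a window around a true
change-point. If the estimator is constant on the window, then optimality forces
the numbers of events in its left and right halves to be close. Their means are
far apart, so this is unlikely. Hence each window contains an estimated
change-point. The windows are disjoint, so when the number of estimates is
correct, the $\ell$-th estimate lies in the $\ell$-th window.

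For a signal in white noise, change-point detection by the fused
Lasso~\cite{TSRZK} is analysed in~\cite{HL}, which is the model for the proofs
in~\cite{AGG}. It is shown in~\cite{RW} that staircase signals can produce
spurious change-points, so the correct number cannot be expected in general.
Later work derives detection from estimation: from an $\ell_2$ error rate
in~\cite{LSRT}, and from pointwise error bounds in~\cite{Zhang}. Pointwise bounds
are developed further in~\cite{ZC,Chat}. Error bounds and detection results for
piecewise constant hazard rates are given in~\cite{RBV}.

The closest works are~\cite{AGG,HL,LSRT,FMS}, and we owe them the ingredients
of the proof. The optimality inequality of Lemma~\ref{lem:opt} is classical:
it is the tube constraint of the taut string~\cite{MvdG,DK}. Applying it on both
sides of a missed change-point is one of the cases treated in~\cite{HL} and
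in~\cite[Section~9]{AGG}. The observation that a constant cannot fit the data
across a jump underlies the screening theorem of~\cite{LSRT} and the bound on
underestimation in~\cite{FMS}. A Haar filter is also applied in~\cite{LSRT}, to
post-process the estimate.

Our argument is shorter than these routes for three reasons. First, the value
of the estimator cancels against a test vector of sum zero. We therefore never
control $\hat\lambda-\lambda_0$, which is the main work in~\cite{LSRT,Zhang}.
Second, the windows are chosen before seeing the data, whereas the intervals
in~\cite{AGG,HL} end at estimated change-points. This leaves one noise variable
per change-point, and its variance is all we need. Third, we prove the one-sided
result first and obtain the matching by counting, which removes the case
analysis.

Section~\ref{sec:setting} recalls the model and the estimator.
Section~\ref{sec:detection} states the consistency theorem, and
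Section~\ref{sec:oracle} states an oracle inequality that comes as a by-product.
After a brief conclusion, they are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}. No result of~\cite{AGG} is used.

\section{Counting processes with a piecewise constant intensity}
\label{sec:setting}

Let $N$ be a counting process on $[0,1]$ with deterministic compensator
$\Lambda_0(t)=\int_0^t\lambda_0(u)\,du$. By Watanabe's
theorem~\cite[Chapter~II]{Bre}, such a process is Poisson: its counts on disjoint
intervals $I$ are independent Poisson variables with means $\int_I\lambda_0$.

\subsection{Segmentation assumption}

\begin{assumption}\label{ass:step}
The intensity has the form~\eqref{eq:model}, with positive levels
$\beta_{0,\ell}$ and $\beta_{0,\ell+1}\ne\beta_{0,\ell}$.
\end{assumption}

\begin{assumption}\label{ass:iid}
The data are $n$ independent copies $N_1,\dots,N_n$ of $N$.
\end{assumption}

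We write $\bar N_n=n^{-1}\sum_i N_i$. Thus $n\bar N_n$ is a Poisson process with
intensity $n\lambda_0$.

\subsection{The total-variation procedure}

Let $m=m_n\ge2$ tend to infinity, and cut $(0,1]$ into the bins
$I_{j,m}=(\frac{j-1}m,\frac jm]$. For $\beta\in\R^m$ put
$\lambda_\beta=\sqrt m\sum_j\beta_j\mathbf 1_{I_{j,m}}$, and let $\bN\in\R^m_+$
have coordinates $\bN_j=\sqrt m\,\bar N_n(I_{j,m})$. Given nonnegative weights
$\hat w_2,\dots,\hat w_m$, the estimator of~\cite{AGG} is
$\hat\lambda=\lambda_{\hat\beta}$, where
\begin{equation}\label{eq:est}
  \hat\beta=\argmin_{\beta\in\R^m_+}
  \big\{\norm{\bN-\beta}_2^2+\tv{\beta}\big\},
  \qquad
  \tv{\beta}=\sum_{j=2}^m\hat w_j|\beta_j-\beta_{j-1}|.
\end{equation}
The quadratic term differs from their functional $R_n(\lambda_\beta)$ by a
constant. Let
\[
  \hat S=\{2\le j\le m:\hat\beta_j\ne\hat\beta_{j-1}\}
  =\{\hat j_1<\dots<\hat j_{\hat L}\}.
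\]
The estimated change-points are $\hat\tau_k=\hat j_k/m$, for $1\le k\le\hat L$.

Two forms of the weights appear in~\cite[Section~3]{AGG}. With
$\hat V_j=\bar N_n((\frac{j-1}m,1])$, the short form is
\begin{equation}\label{eq:w1}
  \hat w_j=\sqrt{\frac{m\hat V_j\log m}{n}}.
\end{equation}
The full form, for a fixed $x>0$, is
\begin{equation}\label{eq:w2}
  \hat w_j=5.66\sqrt{\frac{m(x+\log m+\hat h_j)\hat V_j}{n}}
  +9.31\,\frac{\sqrt m\,(x+1+\log m+\hat h_j)}{n},
\end{equation}
where
\[
  \hat h_j=2\log\log\Big(\frac{6en\hat V_j+14e(x+\log m)}{28(x+\log m)}
  \vee e\Big).
\]
We treat both. Throughout, $W=\max_{2\le j\le m}\hat w_j$.

\section{Change-point detection}
\label{sec:detection}

Here $L_0\ge2$, since otherwise there is nothing to locate. For
$0\le\ell\le L_0$ let $j_\ell=\lceil m\tau_{0,\ell}\rceil$, so that
$j_\ell-1<m\tau_{0,\ell}\le j_\ell$. Put
\[
  \delta=\min_{1\le\ell<L_0}|\beta_{0,\ell+1}-\beta_{0,\ell}|,\qquad
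  \Delta_{\beta,\min}=\frac{\delta}{\sqrt m},\qquad
  \Delta_{j,\min}=\min_{0\le\ell<L_0}(j_{\ell+1}-j_\ell).
\]

\begin{assumption}\label{ass:gap}
We have $\tau_{0,\ell}-\tau_{0,\ell-1}>8/m$ for $1\le\ell\le L_0$.
\end{assumption}

\begin{assumption}\label{ass:rate}
The sequence $(\varepsilon_n)$ satisfies $m\varepsilon_n\ge6$, and
\[
  \frac{\sqrt{nm}\,\varepsilon_n\Delta_{\beta,\min}}{\sqrt{\log m}}\to\infty,
  \qquad
  \frac{\sqrt n\,\Delta_{j,\min}\Delta_{\beta,\min}}{\sqrt{m\log m}}\to\infty.
\]
\end{assumption}

These are the assumptions of~\cite{AGG}, up to two points of notation.
\begin{itemize}
\item There, $\Delta_{\beta,\min}$ is the smallest jump of the vector $\E\bN$.
Only nonzero jumps can be meant, or the quantity would vanish. Across
$\tau_{0,\ell}$ this vector moves monotonically from $\beta_{0,\ell}/\sqrt m$ to
$\beta_{0,\ell+1}/\sqrt m$, so its smallest jump is at most $\delta/\sqrt m$.
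Their assumption therefore implies ours.
\item The formula for $\Delta_{j,\min}$ in~\cite{AGG} leaves out the first gap
$j_1-j_0$, although their Appendix~B uses it. For a given $\lambda_0$ this does
not affect Assumption~\ref{ass:rate}, because $j_1\ge\tau_{0,1}m$ and every gap
is at most $m$.
\end{itemize}

\begin{thm}\label{thm:main}
Grant Assumptions~\ref{ass:step}--\ref{ass:rate}, and let the weights be a fixed
positive multiple of~\eqref{eq:w1} or~\eqref{eq:w2}. There are events $\Omega_n$
with $\P[\Omega_n]\to1$ on which the following hold.
\begin{enumerate}
\item[(i)] We have $\hat L\ge L_0-1$ and
$\displaystyle\max_{1\le\ell<L_0}\,\min_{1\le k\le\hat L}
|\hat\tau_k-\tau_{0,\ell}|\le\varepsilon_n$.
\item[(ii)] If $\hat L=L_0-1$, then
$\displaystyle\max_{1\le\ell<L_0}|\hat\tau_\ell-\tau_{0,\ell}|\le\varepsilon_n$.
\end{enumerate}
\end{thm}

Part~(ii) is Theorem~3 of~\cite{AGG}. Part~(i) is their Theorem~4, with its
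hypothesis $\hat L\ge L_0-1$ turned into a conclusion. Allowing a multiple of the
weights also covers the version of~\eqref{eq:est} with a factor $1/2$ on the
quadratic term, which is used in their proofs.

The proof also lets $\lambda_0$, and with it $L_0$, depend on $n$. We then
require that
\begin{equation}\label{eq:vary}
\begin{gathered}
  \Lambda_0(1)\text{ is bounded and, for the weights~\eqref{eq:w2} only,}\\
  \text{each large $n$ satisfies } m\ge\log n\ \text{ or }\ \delta\ge n^{-1/3}.
\end{gathered}
\end{equation}
A fixed intensity satisfies~\eqref{eq:vary} automatically. The second line also
holds in all the examples of scaling in~\cite{AGG}, where $m$ is a power of $n$.

Theorem~\ref{thm:main} comes from the following finite-sample bound. It holds
for any nonnegative weights, however they depend on the data.

\begin{prop}\label{prop:window}
Grant Assumptions~\ref{ass:step} and~\ref{ass:iid}. Let $r\ge1$ be an integer
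with $2r<\Delta_{j,\min}$, and put $s=r\delta/m$ and
$G_\ell=\{j_\ell-r+1,\dots,j_\ell+r\}$. Then
\[
  \P\big[\hat S\cap G_\ell=\emptyset\text{ for some }1\le\ell<L_0\big]
  \le\P\Big[W\ge\frac{s\sqrt m}{4}\Big]+\frac{4\Lambda_0(1)}{ns^2}.
\]
\end{prop}

\section{A sharp oracle inequality}
\label{sec:oracle}

The next result is not needed for Theorem~\ref{thm:main}. We include it because
it follows from the same lemma. Here $\norm{\cdot}$ is the norm of $L^2[0,1]$.

\begin{thm}\label{thm:oracle}
Grant Assumptions~\ref{ass:step} and~\ref{ass:iid}, take the
weights~\eqref{eq:w2}, and put $z=x+\log(2m)$. With probability at least
$1-e^{-x}$,
\[
  \norm{\hat\lambda-\lambda_0}^2
  \le\inf_{\beta\in\R^m_+}\norm{\lambda_\beta-\lambda_0}^2
  +\big(4\hat L+8(L_0-1)+1\big)W^2
  +\frac{32\norm{\lambda_0}_\infty z}{n}+\frac{8mz^2}{n^2}.
\]
\end{thm}

Suppose that $\hat L\le L_{\max}$, where $L_{\max}\ge1$. Then the factor of $W^2$
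is at most $6(L_{\max}+2(L_0-1))$, and $z\le x+L_{\max}(1+\log m)$. This gives
Theorem~2 of~\cite{AGG}, with $32$ and $8$ in place of the constants $1670.89$
and $6683.53$.

\section{Conclusion}

Consistency of the estimated change-points rests on one deterministic fact: the
estimator must jump in any window where a Haar coefficient of the data is large
compared with the weights. The noise enters only through first and second
moments. The argument does not exclude additional change-points, so the
condition $\hat L=L_0-1$ remains in part~(ii), as it does in~\cite{AGG}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

\begin{lem}\label{lem:opt}
For every $g\in\R^m$, we have $|\inr{\bN-\hat\beta,g}|\le\frac12\tv{g}$.
\end{lem}

\begin{proof}
Let $F$ be the criterion in~\eqref{eq:est}. Since $\bN\in\R^m_+$, replacing
$\beta$ by its positive part increases neither term of $F$. So $\hat\beta$
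minimizes $F$ on all of $\R^m$. For $t>0$, the triangle inequality gives
\[
  0\le F(\hat\beta\pm tg)-F(\hat\beta)
  \le\mp2t\inr{\bN-\hat\beta,g}+t^2\norm{g}_2^2+t\tv{g}.
\]
Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:window}}

For $1\le\ell<L_0$, let $A_\ell$ be the union of the $r$ bins just before bin
$j_\ell$, and $B_\ell$ the union of the $r$ bins just after it. Since
$2r<\Delta_{j,\min}$, all these intervals are disjoint, and $\lambda_0$ equals
$\beta_{0,\ell}$ on $A_\ell$ and $\beta_{0,\ell+1}$ on $B_\ell$. Hence the
variables $Z_\ell=\bar N_n(B_\ell)-\bar N_n(A_\ell)$ satisfy
\begin{equation}\label{eq:moments}
  |\E Z_\ell|\ge s,\qquad
  \sum_\ell\Var Z_\ell=\frac1n\sum_\ell\int_{A_\ell\cup B_\ell}\lambda_0
  \le\frac{\Lambda_0(1)}n.
\end{equation}

Suppose that $\hat S\cap G_\ell=\emptyset$, that is, $\hat\beta$ is constant on
$\{j_\ell-r,\dots,j_\ell+r\}$. Let $g$ equal $-1$ on the bins of $A_\ell$, $+1$ on
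the bins of $B_\ell$, and $0$ elsewhere. Then $\inr{\hat\beta,g}=0$ and
$\inr{\bN,g}=\sqrt m\,Z_\ell$. Also $g$ has at most four jumps, each of size one.
Lemma~\ref{lem:opt} therefore gives
\[
  \sqrt m\,|Z_\ell|\le2W.
\]
If $W<s\sqrt m/4$, this forces $|Z_\ell-\E Z_\ell|>s/2$. By Chebyshev's inequality
and~\eqref{eq:moments}, the probability that this deviation occurs for some
$\ell$ is at most $4\Lambda_0(1)/(ns^2)$. \qed

\subsection{Choice of the windows}

Assumption~\ref{ass:gap} gives $\Delta_{j,\min}\ge8$, so
$d=\min(m\varepsilon_n,\Delta_{j,\min})\ge6$. Take $r=\lfloor d/3\rfloor$. Then
$r\ge d/6$, $2r<\Delta_{j,\min}$ and $r+1\le m\varepsilon_n$. Since
$s=r\Delta_{\beta,\min}/\sqrt m$, Assumption~\ref{ass:rate} yields
\begin{equation}\label{eq:snr}
  ns^2/\log m\to\infty.
\end{equation}

Let $\Omega_n$ be the event that $\hat S$ meets every $G_\ell$. Each
$j\in G_\ell$ satisfies $|j/m-\tau_{0,\ell}|\le(r+1)/m\le\varepsilon_n$, and the
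sets $G_1,\dots,G_{L_0-1}$ are disjoint and ordered from left to right. So~(i)
holds on $\Omega_n$. If moreover $\hat L=L_0-1$, then each $G_\ell$ contains
exactly one point of $\hat S$, and this point is $\hat j_\ell$. This is~(ii).

By Proposition~\ref{prop:window} and~\eqref{eq:snr}, we have $\P[\Omega_n]\to1$
as soon as $W/(s\sqrt m)\to0$ in probability. It remains to check this.

\subsection{Size of the weights}

Put $V=\bar N_n((0,1])$. Then $\hat V_j\le V$, and $V=O_\P(1)$ because
$\E V=\Lambda_0(1)$. For the weights~\eqref{eq:w1}, it follows that
$W^2/(ms^2)=O_\P(\log m/(ns^2))$, and~\eqref{eq:snr} concludes.

For the weights~\eqref{eq:w2}, we have $\hat h_j\le2\log\log(nV+e)$, and
$s\le|\E Z_1|\le\Lambda_0(1)$. Hence
\[
  \frac{W}{s\sqrt m}=O_\P\big(\sqrt{\rho_n}+s\rho_n\big)
  =O_\P\big(\sqrt{\rho_n}+\rho_n\big),
  \qquad \rho_n=\frac{\log m+\log\log n}{ns^2}.
\]
If $m\ge\log n$, then $\rho_n\le2\log m/(ns^2)$. Otherwise~\eqref{eq:vary} gives
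$\delta\ge n^{-1/3}$, so that $ns^2\ge n\delta^2/m^2\ge n^{1/3}/\log^2n$. In view
of~\eqref{eq:snr}, these two bounds show that $\rho_n\to0$. \qed

\section{Proof of Theorem~\ref{thm:oracle}}
\label{sec:proof2}

We use a standard form of the Chernoff bound.

\begin{lem}\label{lem:poisson}
Let $X$ be Poisson with mean $\mu>0$, and let $z>0$. With probability at least
$1-2e^{-z}$, we have $|X-\mu|\le2\sqrt{z\min(X,\mu)}+z$.
\end{lem}

\begin{proof}
For $a>0$ and $v=\sqrt{a/\mu}$, the inequality $\log v\ge1-1/v$ gives
\[
  \E\,v^{X-a}=e^{\mu(v-1)-a\log v}\le e^{-(\sqrt a-\sqrt\mu)^2}.
\]
This bounds $\P[X\ge a]$ when $a\ge\mu$, and $\P[X\le a]$ when $a\le\mu$. So
$|\sqrt X-\sqrt\mu|\le\sqrt z$ with probability at least $1-2e^{-z}$. On this
event, multiply by $\sqrt X+\sqrt\mu\le2\sqrt{\min(X,\mu)}+\sqrt z$.
\end{proof}

Put $\theta=\E\bN$, $\xi=\bN-\theta$ and $u=\hat\beta-\theta$. The function
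$\lambda_\theta$ is the orthogonal projection of $\lambda_0$ on the functions
that are constant on each bin, and $\theta\in\R^m_+$. Therefore
\[
  \norm{\hat\lambda-\lambda_0}^2
  =\inf_{\beta\in\R^m_+}\norm{\lambda_\beta-\lambda_0}^2+\norm{u}_2^2.
\]
Apply Lemma~\ref{lem:poisson} to the $m$ variables
$n\bar N_n(I_{1,m}),n\hat V_2,\dots,n\hat V_m$. With probability at least
$1-2me^{-z}=1-e^{-x}$, we have, for all $2\le j\le m$,
\begin{equation}\label{eq:noise}
  |\xi_1|\le2\sqrt{\frac{\norm{\lambda_0}_\infty z}{n}}+\frac{\sqrt m\,z}{n},
  \qquad
  \Big|\sum_{q\ge j}\xi_q\Big|
  \le2\sqrt{\frac{m\hat V_jz}{n}}+\frac{\sqrt m\,z}{n}\le\frac{\hat w_j}2.
\end{equation}
The last inequality uses $z\le2(x+\log m)$, $2\sqrt2\le2.83$ and $\hat h_j\ge0$.

Work on this event, and let $U_j=\sum_{q\ge j}u_q$, with $U_{m+1}=0$. Take for
$g$ in Lemma~\ref{lem:opt} the indicator of $\{j,\dots,m\}$, and note that
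$\bN-\hat\beta=\xi-u$. Together with~\eqref{eq:noise}, this gives $|U_j|\le W$
for $j\ge2$. For $j=1$ we have $\tv{g}=0$, so $U_1=\sum_q\xi_q$ and
$|U_1|\le|\xi_1|+W/2$.

Each true change-point causes at most two jumps of $\theta$. Hence $u$ has
$p\le\hat L+2(L_0-1)$ jumps. Let $1=a_0<\dots<a_p$ be the first indices of its
constant blocks, and put $a_{p+1}=m+1$. Then
\[
  \norm{u}_2^2=\sum_{k=0}^p\frac{(U_{a_k}-U_{a_{k+1}})^2}{a_{k+1}-a_k}
  \le2U_1^2+4pW^2\le4\xi_1^2+(4p+1)W^2.
\]
The bound on $\xi_1$ in~\eqref{eq:noise} completes the proof. \qed

\end{document}
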